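\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Lz}{\mathfrak{z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aut}{\mathrm{Aut}}
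\newcommand{\db}{\bar\partial}

\title{Borel's Fixed Point Theorem for LCK and Pluriclosed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the fixed point theorem of Borel and Sommese to two classes of non-K\"ahler manifolds. We prove that if a connected solvable complex Lie group acts on a compact complex manifold carrying a locally conformally K\"ahler (LCK) or a pluriclosed metric, then its commutator subgroup has a fixed point. As an application, we determine all the connected complex Lie groups which act effectively on such manifolds. In the pluriclosed case they are the groups which act on compact K\"ahler manifolds, and in the strict LCK case they are those which act on linear Hopf manifolds.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a compact connected complex manifold, and let $\Omega$ be the fundamental form of a Hermitian metric on it. The metric is \textit{locally conformally K\"ahler} (LCK) when $d\Omega=\theta\wedge\Omega$ with $\theta$ closed, and it is \textit{strict} when, in addition, $\dim_\CC M\geq 2$ and $\theta$ is not exact. It is \textit{pluriclosed} when $\partial\db\Omega=0$. These are two of the most studied substitutes for the K\"ahler condition.

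A K\"ahler metric strongly constrains the holomorphic actions on $M$. Generalising a theorem of Borel \cite{borel}, Sommese \cite{s73,s74} proved that a connected solvable group which acts trivially on the Albanese torus has a fixed point. In particular, the commutator subgroup of any connected solvable group of biholomorphisms has one. Furthermore, by Fujiki \cite{fu} and Lieberman \cite{li}, the identity component $\Aut_0(M)$ of the automorphism group is an extension of a compact complex torus by a linear algebraic group. Both conclusions fail on the Iwasawa manifold.

It is natural to ask how much of this remains true for LCK and pluriclosed manifolds. On the LCK side, compact groups of biholomorphisms are well studied, since they preserve some LCK metric: see Kamishima--Ornea \cite{ko}, Ornea--Verbitsky \cite{ov12} and Madani--Moroianu--Pilca \cite{mmp}. The result closest to ours is due to Istrati \cite{is}: the Lie algebra $\Lt$ of a compact torus of biholomorphisms of a strict LCK manifold satisfies $\dim_\CC(\Lt\cap i\Lt)\leq 1$. Algebraic methods are available for LCK manifolds with potential of dimension at least three, which embed in Hopf manifolds \cite{ov10}, but many LCK manifolds have no such embedding. On the pluriclosed side, obstructions are known for various solvmanifolds, see \cite{fkv}. To our knowledge, no analogue of Borel's theorem was available for either class as a whole.

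The purpose of this paper is to prove such a theorem, and to find out which groups can act. We will use the following terminology. All actions are holomorphic.

\begin{definition}
\begin{enumerate}
\item Following Ivashkovich \cite{iv}, we call $\Omega$ \textit{plurinegative} if $i\partial\db\Omega(U,V,\bar U,\bar V)\leq 0$ for all vectors $U,V$ of type $(1,0)$. Every pluriclosed metric is plurinegative.
\item A \textit{linear Hopf manifold} is a quotient $(\CC^N\setminus\{0\})/\langle A\rangle$, $N\geq2$, where all the eigenvalues of $A\in GL(N,\CC)$ have modulus less than $1$. Such a manifold carries a strict LCK metric (\cite{ov10}, \cite{ovbook}).
\end{enumerate}
\end{definition}

Our main result is:

\begin{mainthm}\label{thBorel}
Let $M$ be a compact complex manifold admitting an LCK or a plurinegative metric, and let $B$ be a connected solvable complex Lie group acting on $M$. Then every non-empty $B$-invariant closed analytic subset of $M$ contains a point fixed by $[B,B]$.
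\end{mainthm}

No compatibility between the action and the metric is assumed. The group $B$ itself need not have a fixed point, or even a compact orbit (Example~\ref{exSharp}). Since every non-abelian complex Lie algebra has a non-abelian solvable subalgebra, we get an obstruction to the existence of special metrics:

\begin{maincor}
A compact complex manifold with a locally free action of a connected non-abelian complex Lie group admits neither LCK nor pluriclosed metrics.
\end{maincor}

Theorem~\ref{thBorel} leads to a complete description of the connected groups which act on the manifolds of each class.

\begin{mainthm}\label{thSKT}
For a connected complex Lie group $G$, the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ acts effectively on a compact plurinegative manifold;
\item $G$ acts effectively on a compact K\"ahler manifold;
\item $[G,G]$ is closed in $G$ and has finite fundamental group.
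\end{enumerate}
These are therefore also the groups acting effectively on compact pluriclosed manifolds.
\end{mainthm}

\begin{mainthm}\label{thLCK}
For a connected complex Lie group $G$, the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ acts effectively on a compact strict LCK manifold;
\item $G$ acts effectively on a linear Hopf manifold;
\item $[G,G]$ is closed in $G$ and has finite fundamental group, and the Lie algebra $\mathfrak c$ of the maximal compact subgroup of $G/[G,G]$ satisfies $\dim_\CC(\mathfrak c\cap i\mathfrak c)\leq 1$.
\end{enumerate}
\end{mainthm}

Both theorems apply to $G=\Aut_0(M)$. The second one excludes groups which are not detected by the obstruction of \cite{is}, see Example~\ref{exGroups}. Unlike \cite{fu} and \cite{li}, we do not construct an algebraic structure on a subgroup of $\Aut_0(M)$, and we say nothing about the group of components.

The plurinegative case of Theorem~\ref{thBorel} is a short computation with an invariant measure (Section~\ref{secSKT}). The LCK case is harder (Section~\ref{secZeros}). Its main step is to show that $X$ has a zero whenever $[Y,X]=X$. This cannot be seen on the orbits alone, because the affine group of $\CC$ has left-invariant LCK metrics. We average the metric along the flow of $X$ at two very different scales, and we use the two resulting metrics to build an exact form of top degree whose integral is not zero. Theorem~\ref{thBorel} is proved in Section~\ref{secFixed}, and Theorems~\ref{thSKT} and \ref{thLCK} in Section~\ref{secGroups}.

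\section{Metrics and flows}

Holomorphic vector fields are taken of type $(1,0)$. If $X$ is one, its flow $\Phi_s$, $s\in\CC$, satisfies
\begin{equation*}
\partial_s\Phi_s^*\alpha=\Phi_s^*\LL_X\alpha,\qquad \partial_{\bar s}\Phi_s^*\alpha=\Phi_s^*\LL_{\bar X}\alpha
\end{equation*}
for every smooth form $\alpha$. Integrals in the variable $s$ are taken with respect to the Lebesgue measure. To a real $(1,1)$-form $\omega$ we attach the Hermitian form $h(U,V)=-i\omega(U,\bar V)$. Holomorphic fields commute with antiholomorphic ones, so for holomorphic $U,V,W$ we have:
\begin{equation}\label{domega}
-i\,d\omega(U,V,\bar W)=Uh(V,W)-Vh(U,W)-h([U,V],W).
\end{equation}

A solvable group $B$ is amenable. Thus, if it acts on $M$, every non-empty closed invariant set carries an invariant probability measure $\mu$. If $X$ is a fundamental vector field of the action, then
\begin{equation}\label{mean}
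\int Xf\,d\mu=\int \bar Xf\,d\mu=0
\end{equation}
for every continuous function $f$ having continuous first derivatives along the flow of $X$.

\subsection*{Weights}
Let $(\Omega,\theta)$ be an LCK structure on $M$. On the universal cover $\tilde M$ we have $\theta=d\varphi$, and $\omega=\e^{-\varphi}\Omega$ is a K\"ahler form. Each deck transformation $\gamma$ multiplies $\omega$ by a constant $c(\gamma)>0$, and $c\equiv1$ exactly when $\theta$ is exact. We say that a form or a function $\alpha$ on $\tilde M$ has \textit{weight} $k$ if $\gamma^*\alpha=c(\gamma)^k\alpha$ for all $\gamma$.

Objects of weight $0$ descend to $M$. In particular, continuous functions of weight $0$ are bounded. We denote by the same letters the lifts to $\tilde M$ of vector fields and of their flows. The lifted flows commute with the deck group, so they preserve weights. Finally, an LCK structure restricts to an LCK structure, possibly not strict, on any complex submanifold.

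\section{Plurinegative metrics}\label{secSKT}

The next computation is familiar for invariant metrics on quotients of Lie groups, where one averages against the Haar measure as in \cite{be}. It works for any invariant measure.

\begin{proposition}\label{propSKT}
Let $\Omega$ be a plurinegative metric on $M$, and let $\mu$ be a finite positive measure preserved by the flows of two holomorphic vector fields $U$ and $V$. Then $W=[U,V]$ vanishes on the support of $\mu$.
\end{proposition}

\begin{proof}
The form $\beta=\partial\Omega$ has type $(2,1)$, hence
\begin{equation*}
d\beta(U,V,\bar U,\bar V)=\bar U\beta(U,V,\bar V)-\bar V\beta(U,V,\bar U)-\beta(U,V,\bar W).
\end{equation*}
We have $d\beta=-\partial\db\Omega$ and $\beta(U,V,\bar W)=d\Omega(U,V,\bar W)$. Using \eqref{mean} and \eqref{domega}, we obtain:
\begin{equation*}
0\geq\int i\partial\db\Omega(U,V,\bar U,\bar V)\,d\mu=\int i\,d\Omega(U,V,\bar W)\,d\mu=\int|W|^2\,d\mu.\qedhere
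\end{equation*}
\end{proof}

\begin{corollary}
If $M$ is plurinegative and has non-negative Kodaira dimension, then $\Aut_0(M)$ is abelian.
\end{corollary}

\begin{proof}
Choose $m>0$ with $H^0(M,K_M^m)\neq0$. The holomorphic representation of $\Aut_0(M)$ on this space preserves the proper function $\sigma\mapsto\int_M|\sigma|^{2/m}$, so it is trivial by Liouville's theorem. For $\sigma\neq0$, the measure $|\sigma|^{2/m}$ is then invariant and has full support.
\end{proof}

\section{Existence of zeros on LCK manifolds}\label{secZeros}

In this section, $M$ is a compact LCK manifold of complex dimension $n\geq1$, $\omega$ is the K\"ahler form of $\tilde M$ and $h$ is its Hermitian form. We denote by $\Phi_s$ the flow of a holomorphic vector field $X$ of $M$, and we put:
\begin{equation*}
a=h(X,X),\qquad a_s=a\circ\Phi_s.
\end{equation*}
These functions have weight $1$. If $X$ has no zero, then every continuous function of weight $1$ is bounded by a multiple of $a$. The letter $C$ stands for positive constants which depend neither on the point of $\tilde M$ nor on the parameters $s$ and $R$.

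\subsection*{The Heisenberg algebra}

\begin{proposition}\label{propHeis}
Let $U,V$ be holomorphic vector fields on $M$ which commute with $X=[U,V]$. Then $X$ has a zero.
\end{proposition}

\begin{proof}
Suppose that $a>0$. The functions $U\log a$ and $V\log a$ have weight $0$, so they are bounded. The map $\Phi_s$ is a commutator of the flows of $U$ and $V$ at times of modulus $\sqrt{|s|}$. Therefore $a_s\leq\e^{C\sqrt{|s|}}a$, and for $R\geq1$ and a smooth function $f$ of weight $1$ we can define:
\begin{equation*}
f_R=\int_\CC \e^{-|s|/R}\,f\circ\Phi_s.
\end{equation*}
This is a continuous function of weight $1$. As $U$ and $V$ commute with $X$, it has continuous derivatives along their flows, and $Uf_R=(Uf)_R$, $Vf_R=(Vf)_R$. An integration by parts in $s$ gives $|(Xf)_R|\leq Ca_R/R$, with $C$ depending on $f$.

Let $u=h(U,X)$ and $v=h(V,X)$. Since $d\omega=0$, equation \eqref{domega} yields:
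\begin{equation*}
Ua=Xu,\qquad Va=Xv,\qquad a=Uv-Vu.
\end{equation*}
By the first two relations, $|Ua_R|+|Va_R|\leq Ca_R/R$. We also have $|u_R|+|v_R|\leq Ca_R$, so the third relation gives:
\begin{equation*}
1=\frac{Uv_R-Vu_R}{a_R}=U\Big(\frac{v_R}{a_R}\Big)-V\Big(\frac{u_R}{a_R}\Big)+O\Big(\frac1R\Big).
\end{equation*}
The two quotients on the right descend to $M$. We integrate against a probability measure invariant under the nilpotent group generated by $U$ and $V$. By \eqref{mean}, we find $1=O(1/R)$, which is absurd for large $R$.
\end{proof}

\subsection*{The affine algebra}

\begin{proposition}\label{propAff}
Let $X,Y$ be holomorphic vector fields on $M$ with $[Y,X]=X$. Then $X$ has a zero.
\end{proposition}

For the rest of the section, we suppose that $[Y,X]=X$ and that $X$ has no zero. Then $n\geq2$, for on a curve $Y$ would be a constant multiple of $X$. The bracket relation integrates to:
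\begin{equation}\label{shear}
(\Phi_s)_*Y=Y+sX.
\end{equation}
We fix $C_0>0$ with $h(Y,Y)\leq C_0^2a$. The function $b=h(Y,X)$ then satisfies $|b|\leq C_0a$. We first estimate the growth of the area along the orbits of $X$, which is measured by:
\begin{equation*}
A(x,R)=\int_{|s|<R}a_s(x),\qquad x\in\tilde M.
\end{equation*}

\begin{lemma}\label{growth}
There exists $\delta>0$ such that, for all $x\in\tilde M$ and $R\geq2C_0$:
\begin{equation*}
(1+\delta)A(x,R)\leq A(x,3R)\leq CA(x,R).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Psi_t$ be the flow of $Y$, and define $F:\RR\times\CC\to\tilde M$ by $F(t,s)=\Phi_s(\Psi_t(x))$. The form $F^*\omega$ is closed, and its restriction to $\{t\}\times\CC$ is $a_s(\Psi_t(x))\,i\,ds\wedge d\bar s$. Consider the complete real vector field $N$ on $\RR\times\CC$ given by:
\begin{equation*}
\dot t=1,\qquad \dot s=-s-\frac ba\circ F.
\end{equation*}
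By \eqref{shear}, the $(1,0)$-part of $dF(N)$ is $Y-\frac baX$, which is orthogonal to $X$. Thus $\iota_NF^*\omega$ vanishes on the directions tangent to $\CC$. It also vanishes on $N$, so it is zero, and the flow of $N$ preserves $F^*\omega$.

At time $t\geq0$, this flow maps $\{0\}\times\CC$ diffeomorphically onto $\{t\}\times\CC$. As $|b/a|\leq C_0$, it sends $s$ to a point at distance at most $C_0$ from $\e^{-t}s$. Writing $y=\Psi_t(x)$, we deduce, for $r>\e^tC_0$:
\begin{equation*}
A(y,\e^{-t}r-C_0)\leq A(x,r)\leq A(y,\e^{-t}r+C_0).
\end{equation*}
Choose $t$ so that $\e^{-t}R=2C_0$, and apply this to $r=R$ and to $r=3R$. We get:
\begin{equation*}
\frac{A(y,5C_0)}{A(y,3C_0)}\leq\frac{A(x,3R)}{A(x,R)}\leq\frac{A(y,7C_0)}{A(y,C_0)}.
\end{equation*}
The outer terms are continuous functions of $y$ of weight $0$, and the left one is everywhere greater than $1$. We conclude by the compactness of $M$.
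\end{proof}

The proof below borrows two ideas. Averaging an LCK metric along a flow which does not preserve it is how potentials are produced in \cite{ov12} and \cite{is}. The form $\Theta$ is modelled on the transgression form of Bott \cite{bott}.

\begin{proof}[\textbf{Proof of Proposition~\ref{propAff}}]
\textit{Step 1: two averaged metrics.} Let $R$ be large and put $L=\log R\geq1$. Define:
\begin{equation*}
\rho(s)=\begin{cases}|s|^2, & |s|\leq1,\\ 1-L^{-1}\log|s|, & 1\leq|s|\leq R,\\ 0,&|s|\geq R,\end{cases}\qquad\qquad\kappa(s)=\frac{\rho(s)}{s}.
\end{equation*}
The function $\kappa$ is Lipschitz with compact support, and $|\kappa|\leq\min(1,|s|^{-1})$. Its derivative $\partial_{\bar s}\kappa$ equals $1$ for $|s|<1$ and $-1/(2L|s|^2)$ for $1<|s|<R$. With $\omega_s=\Phi_s^*\omega$ and $h_s=\Phi_s^*h$, we set:
\begin{equation*}
\omega_-=\int_{|s|<1}\omega_s,\qquad\omega_+=\int_{1<|s|<R}\frac{\omega_s}{2L|s|^2},\qquad\xi=\int_\CC\kappa(s)\,h_s(\cdot,X),\qquad H=\xi(Y).
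\end{equation*}
Thus $\omega_\pm$ are K\"ahler forms on $\tilde M$, $\xi$ is a smooth $(1,0)$-form, and all four objects have weight $1$. We denote by $h_\pm$ and $|\cdot|_\pm$ the Hermitian forms and the norms of $\omega_\pm$.

By Cartan's formula, $\partial_{\bar s}\omega_s=d\iota_{\bar X}\omega_s=-i\,d\big(h_s(\cdot,X)\big)$. Multiplying by $\kappa$ and integrating by parts, we find $-i\,d\xi=\omega_+-\omega_-$. Moreover, $\iota_Y$ anticommutes with $\db$, because $Y$ is holomorphic. Hence:
\begin{equation}\label{dxi}
\db\xi=i(\omega_+-\omega_-),\qquad i\db H=\iota_Y(\omega_+-\omega_-).
\end{equation}

\textit{Step 2: estimates.} Consider the following positive functions of weight $1$:
\begin{equation*}
H_0=\int_\CC\rho(s)\,a_s,\qquad q=\int_{|s|<R}\min(1,|s|^{-1})\,a_s.
\end{equation*}
We omit the point $x$ from the notation. The first inequality of Lemma~\ref{growth} provides $\varepsilon>0$ such that, for large $R$:
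\begin{equation*}
q\leq A(\sqrt R)+R^{-1/2}A(R)\leq CR^{-\varepsilon}A(R).
\end{equation*}
As $A(1)\leq q$, the second inequality gives, again for large $R$:
\begin{equation*}
H_0\geq\frac{\log3}{L}\big(A(R/3)-A(1)\big)\geq\frac{A(R)}{CL}.
\end{equation*}
It follows that:
\begin{equation}\label{eta}
\eta:=\sup_{\tilde M}\frac{Lq}{H_0}\longrightarrow0\quad\text{ when }R\to\infty.
\end{equation}
By \eqref{shear}, $h_s(Y,X)=b\circ\Phi_s+sa_s$ and $h_s(Y,Y)\leq(C_0+|s|)^2a_s$. Therefore:
\begin{equation}\label{norms}
|H-H_0|\leq C_0q,\qquad|X|_-^2\leq q,\qquad|X|_+^2\leq q,\qquad|Y|_-^2\leq C|X|_-^2.
\end{equation}
In particular $H=(1+O(\eta))H_0$. We take $R$ so large that $\eta\leq1$ and $H$ has no zero.

For a $(1,0)$-vector $V$, the Cauchy--Schwarz inequality gives:
\begin{align*}
\Big|\int_{|s|<1}\kappa\,h_s(V,X)\Big|^2&\leq|V|_-^2\int_{|s|<1}|\kappa|^2a_s\leq q\,|V|_-^2,\\
\Big|\int_{1<|s|<R}\kappa\,h_s(V,X)\Big|^2&\leq|V|_+^2\int_{1<|s|<R}2L\rho^2a_s\leq2LH_0\,|V|_+^2.
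\end{align*}
Let $\zeta=h_-(\cdot,Y)$, so that $\iota_Y\omega_-=i\bar\zeta$. We then have the inequalities of $(1,1)$-forms:
\begin{equation}\label{forms}
i\xi\wedge\bar\xi\leq2q\,\omega_-+4LH_0\,\omega_+,\qquad i\zeta\wedge\bar\zeta\leq|Y|_-^2\,\omega_-.
\end{equation}

\textit{Step 3: an exact form of top degree.} Put $P=\omega_-\wedge\omega_+^{n-2}$ and
\begin{equation*}
\Theta=iH^{-n}\,\xi\wedge P.
\end{equation*}
This form has type $(n,n-1)$ and weight $0$, so it descends to $M$. We introduce two positive volume forms and two error terms:
\begin{equation*}
V_1=\omega_+\wedge P,\quad V_2=\omega_-\wedge P,\quad E_1=i\xi\wedge\bar\zeta\wedge\omega_+^{n-1},\quad E_2=i\xi\wedge\bar\zeta\wedge P.
\end{equation*}
From \eqref{dxi} we obtain:
\begin{equation*}
H^nd\Theta=\frac nH\,\xi\wedge\iota_Y\omega_+\wedge P-\frac nHE_2-V_1+V_2.
\end{equation*}
The form $\xi\wedge\omega_-\wedge\omega_+^{n-1}$ is zero for degree reasons. Contracting it with $Y$ gives $(n-1)\,\xi\wedge\iota_Y\omega_+\wedge P=HV_1-E_1$. Thus:
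\begin{equation}\label{dTheta}
H^nd\Theta=\frac{V_1}{n-1}+V_2-\frac nH\Big(\frac{E_1}{n-1}+E_2\Big).
\end{equation}

To bound the errors, we identify forms of top degree with functions by means of a volume form. Both $P$ and $\omega_+^{n-1}$ are products of positive $(1,1)$-forms. So the Cauchy--Schwarz inequality and \eqref{forms} imply:
\begin{align*}
|E_1|^2&\leq(2qV_1+4LH_0\,\omega_+^n)\,|Y|_-^2V_1,\\
|E_2|^2&\leq(2qV_2+4LH_0V_1)\,|Y|_-^2V_2.
\end{align*}
The quotient $nV_1/\omega_+^n$ is the trace of $h_-$ with respect to $h_+$, so it is at least $|X|_-^2/|X|_+^2$. Together with \eqref{norms}, this shows that $|Y|_-^2\,\omega_+^n\leq CqV_1$. We also have $|Y|_-^2\leq Cq$, and we arrive at:
\begin{equation*}
|E_1|^2+|E_2|^2\leq C(q^2+LqH_0)(V_1+V_2)^2\leq C\eta H_0^2(V_1+V_2)^2.
\end{equation*}
Equation \eqref{dTheta} now reads, uniformly on $M$:
\begin{equation*}
d\Theta=\big(1+O(\sqrt\eta)\big)\,H_0^{-n}\Big(\frac{V_1}{n-1}+V_2\Big).
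\end{equation*}
By \eqref{eta}, the real part of $d\Theta$ is a positive volume form on $M$ for large $R$. This contradicts Stokes' theorem.
\end{proof}

\section{Existence of fixed points}\label{secFixed}

The two propositions of the previous section are enough, because of the following elementary fact.

\begin{lemma}\label{dichotomy}
Let $\Lb$ be a non-abelian solvable complex Lie algebra. Then there exists $X\neq0$ spanning an ideal of $\Lb$ such that either $X$ is central and $X=[U,V]$ for some $U,V\in\Lb$, or $[Y,X]=X$ for some $Y\in\Lb$.
\end{lemma}

\begin{proof}
Let $\Lz$ be the centre of $\Lb$. Lie's theorem, applied to $\Lb/\Lz$, gives $V\notin\Lz$ and a linear form $\chi$ on $\Lb$ such that $z(U):=[U,V]-\chi(U)V$ lies in $\Lz$ for all $U$. If $z(U)\neq0$ for some $U\in\ker\chi$, we take $X=[U,V]$. Otherwise $z=\chi\cdot z_0$ for some $z_0\in\Lz$, and $\chi\neq0$ since $V$ is not central. In this case $X=V+z_0$ satisfies $[U,X]=\chi(U)X$ for all $U$.
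\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thBorel}}]
Suppose first that $M$ is plurinegative. The given subset carries a $B$-invariant probability measure, and $[B,B]$ fixes its support pointwise by Proposition~\ref{propSKT}.

Suppose now that $M$ is LCK. Inside the given subset, choose a non-empty invariant closed analytic set $Z$ of minimal dimension. As $B$ is connected, we may take $Z$ irreducible. By minimality, every proper invariant closed analytic subset of $Z$ is empty. This applies to the singular locus, so $Z$ is a point or a compact LCK manifold.

Let $\Lb$ be the Lie algebra of vector fields induced by $B$ on $Z$. If it is not abelian, take $X\in\Lb$ as in Lemma~\ref{dichotomy}. Since $X$ spans an ideal, its zero set is an invariant proper analytic subset of $Z$, so it is empty. This contradicts Proposition~\ref{propHeis} or Proposition~\ref{propAff}. Hence $\Lb$ is abelian, and $[B,B]$ acts trivially on $Z$.
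\end{proof}

\begin{example}\label{exSharp}
An Inoue surface of type $S^+$ has a nowhere vanishing holomorphic vector field and contains no curves \cite{in}. It is LCK when its parameter is real \cite{tr}, and it is pluriclosed, like every compact complex surface \cite{ga}. So in both classes there are actions of $\CC$ without compact orbits.

Nor can one replace the metrics in Theorem~\ref{thBorel} by balanced ones, defined by $d\Omega^{n-1}=0$. Indeed, the Iwasawa manifold is balanced, and the complex Heisenberg group acts on it locally freely.
\end{example}

The proof leaves an abelian group acting on $Z$. In the strict LCK case, we do not know how large its orbits can be:

\begin{question}
Does a connected solvable complex Lie group acting on a compact strict LCK manifold always have an orbit of dimension at most one?
\end{question}

\section{Groups acting effectively}\label{secGroups}

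We begin with a lemma which requires no special metric.

\begin{lemma}\label{nilp}
Let a connected solvable complex Lie group $B$, with Lie algebra $\Lb$, act on a compact complex manifold $M$. If $X\in[\Lb,\Lb]$ is central in $\Lb$, then the linear part of $X$ at each of its zeros is nilpotent.
\end{lemma}

\begin{proof}
Let $F$ be a connected component of the zero set of $X$. It is a $B$-invariant compact analytic set. The coefficients of the characteristic polynomial of the linear part of $X$ are holomorphic on $F$, hence constant. So the generalised eigenspaces for an eigenvalue $\lambda$ form a continuous $B$-invariant subbundle $E$ of $T^{1,0}M|_F$. Choose a Hermitian metric on $E$ and an invariant probability measure $\mu$ on $F$. By the chain rule,
\begin{equation*}
g\mapsto\int_F\log\big|\det(dg|_E)\big|\,d\mu
\end{equation*}
is a homomorphism from $B$ to $\RR$. It vanishes on $[B,B]$, while its value on the flow of $X$ at time $s\in\CC$ is $\operatorname{rk}E\cdot\operatorname{Re}(s\lambda)$. Thus $\lambda=0$.
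\end{proof}

Let now $G$ be a connected complex Lie group with Lie algebra $\Lg$. We refer to \cite{ho} for the structure theory used below. Write a Levi decomposition $\Lg=\Ls\ltimes\Lr$, and choose a maximal compact subgroup $K$ of $G$ whose Lie algebra contains a compact form of $\Ls$. Let $T$ be the identity component of the centre of $K$, and let $\Lt$ be its Lie algebra. As $\Lt$ commutes with $\Ls$, we have $\Lt\subset\Lr$.

Write $G=\tilde G/\Lambda$, with $\tilde G$ simply connected. The projection $p:\Lg\to\mathfrak a:=\Lg/[\Lg,\Lg]$ integrates to a homomorphism $\pi:\tilde G\to\mathfrak a$, whose kernel $[\tilde G,\tilde G]$ is simply connected.

\begin{lemma}\label{condition}
The following are equivalent:
\begin{enumerate}[(i)]
\item $[G,G]$ is closed and has finite fundamental group;
\item $\pi|_\Lambda$ has discrete image and finite kernel;
\item $\Lt\cap[\Lg,\Lg]=0$.
\end{enumerate}
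In this case, the maximal compact subgroup of $G/[G,G]=\mathfrak a/\pi(\Lambda)$ has Lie algebra $\mathfrak c=p(\Lt)$.
\end{lemma}

\begin{proof}
The fundamental group of $[G,G]$ is $\Lambda\cap\ker\pi$. Its preimage in $\tilde G$ is $\pi^{-1}(\pi(\Lambda))$, which is closed exactly when the countable group $\pi(\Lambda)$ is discrete. So (i) is equivalent to (ii). The exponential map of $\tilde G$ identifies the lattice $\pi_1(T)\subset\Lt$ with a subgroup of finite index of $\Lambda=\pi_1(K)$. Hence (ii) means that $p|_\Lt$ is injective, and $p(\Lt)$ is the real span of $\pi(\Lambda)$.
\end{proof}

\begin{lemma}\label{torus}
Suppose that $G$ acts effectively on a compact LCK or plurinegative manifold. Let $X_1,X_2\in\Lt$ be such that $X=X_1+iX_2$ lies in $[\Lg,\Lg]$. Then $X$ has a zero. If moreover $X_1$ and $X_2$ have a common zero, then $X_1=X_2=0$.
\end{lemma}

\begin{proof}
We have $X\in[\Lg,\Lg]\cap\Lr=[\Lg,\Lr]$, so $\operatorname{ad}X$ is nilpotent. It is also semisimple, because $T$ is a compact torus. Thus $X$ is central in $\Lg$.

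Let $\Lb_0$ be a Borel subalgebra of $\Ls$, and consider the solvable algebra $\Lb=\Lb_0+\Lr$. The space $[\Ls,\Lr]$ is a sum of non-trivial irreducible $\Ls$-modules, and the dual of such a module has no non-zero vector annihilated by $\Lb_0$. Therefore $[\Ls,\Lr]=[\Lb_0,\Lr]$, and $X\in[\Lb,\Lb]$. By Theorem~\ref{thBorel}, $X$ has a zero.

At a common zero, the linear parts of $X_1$ and $X_2$ are simultaneously diagonalisable, with purely imaginary eigenvalues. The linear part of $X_1+iX_2$ is nilpotent by Lemma~\ref{nilp}, so all these eigenvalues vanish. The real parts of $X_1$ and $X_2$ are then Killing fields of a $T$-invariant metric with vanishing $1$-jet at a point, so they are zero.
\end{proof}

For the converse statements we need the fact that a simply connected complex Lie group is \textit{linear}, meaning that it has a faithful finite dimensional holomorphic representation \cite[Chapter~XVIII]{ho}. The quotient of a linear group by a finite central subgroup is again linear, as one sees by passing to the Zariski closure.

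Consequently, under the conditions of Lemma~\ref{condition}, the group $\hat G=\tilde G/(\Lambda\cap\ker\pi)$ has a faithful representation $\sigma:\hat G\to GL(W)$, with $W\neq0$. Moreover $G=\hat G/\Lambda_1$, where $\Lambda_1$ is central and is mapped by $\pi$ isomorphically onto a discrete subgroup of $\mathfrak a$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thSKT}}]
Clearly (b) implies (a). If (a) holds, then Lemma~\ref{torus} with $X_2=0$ gives $\Lt\cap[\Lg,\Lg]=0$, which is (c) by Lemma~\ref{condition}.

Assume (c). Choose $\Lambda_2\subset\mathfrak a$ so that $\pi(\Lambda_1)\oplus\Lambda_2$ is a cocompact lattice. Let $\hat G$ act on $\mathfrak a\times\mathbb P(W\oplus\CC)$ through $\pi$ and $\sigma\oplus1$, and let $\Lambda_2$ act by translations of the first factor. The quotient
\begin{equation*}
M=\big(\mathfrak a\times\mathbb P(W\oplus\CC)\big)/(\Lambda_1\times\Lambda_2)
\end{equation*}
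is the projectivisation of a holomorphic vector bundle over a compact complex torus, so it is K\"ahler. The action of $\hat G$ descends to $M$. An element $g$ acting trivially on $M$ agrees with a deck transformation $(\lambda_1,\lambda_2)$. Then $\sigma(g)=\sigma(\lambda_1)$, so $g\in\Lambda_1$. Hence $G$ acts effectively.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thLCK}}]
Linear Hopf manifolds are strict LCK, so (b) implies (a).

Assume (a). As above, $\Lt\cap[\Lg,\Lg]=0$, and it remains to bound $\mathfrak c\cap i\mathfrak c$. We use the isotropy argument of \cite{mmp} and \cite{is}. A conformal change replaces $\theta$ by its average over $T$. After this we can average $\Omega$, and so assume that $(\Omega,\theta)$ is $T$-invariant. Then $\theta(X+\bar X)$ is constant for every $X\in\Lt$. Let $\Lt_0\subset\Lt$ be the subspace, of codimension at most one, where this constant is zero.

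For $X_1,X_2\in\Lt_0$, the real fields $X_j+\bar X_j$ commute and preserve the K\"ahler form $\omega$ of $\tilde M$. So the function
\begin{equation*}
\omega(X_1+\bar X_1,X_2+\bar X_2)=-2\operatorname{Im}h(X_1,X_2)
\end{equation*}
is constant. It has weight $1$ and the metric is strict, hence it vanishes. It follows that $|X_1+iX_2|^2=|X_1|^2+|X_2|^2$, and every zero of $X_1+iX_2$ is a common zero of $X_1$ and $X_2$. By Lemma~\ref{torus}, the kernel of the map $\Lt\otimes_\RR\CC\to\mathfrak a$ induced by $p$ meets $\Lt_0\otimes_\RR\CC$ trivially. Its complex dimension, which is that of $\mathfrak c\cap i\mathfrak c$, is therefore at most one. This proves (c).

Assume now (c). There is a basis $\lambda_1,\ldots,\lambda_k$ of $\Lambda_1$ such that $\pi(\lambda_1),\ldots,\pi(\lambda_m)$ is a complex basis of $\mathfrak c+i\mathfrak c$, where $m=k$ or $m=k-1$. Composing $\pi$ with complex linear forms, we get homomorphisms $\ell_j:\hat G\to\CC$ with $\ell_j(\lambda_l)=\delta_{jl}$ for $j,l\leq m$. Let $A_j$ be a logarithm of $\sigma(\lambda_j)$ which is a polynomial in $\sigma(\lambda_j)$. The $A_j$ commute with one another and with $\sigma(\hat G)$, so
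\begin{equation*}
\sigma_0(g)=\sigma(g)\exp\Big(-\sum_{j=1}^m\ell_j(g)A_j\Big)\ \oplus\ \bigoplus_{j=1}^m\e^{2\pi i\ell_j(g)}
\end{equation*}
is a representation of $\hat G$. Its kernel is exactly $\Lambda_0=\langle\lambda_1,\ldots,\lambda_m\rangle$. If $m=k$, then $\sigma_0$ is a faithful representation of $G$, and $G$ acts effectively through $\sigma_0\oplus1$ on the Hopf manifold defined by $\frac12\mathrm{id}$.

If $m=k-1$, then $\pi(\lambda_k)=\sum_j\ell_j(\lambda_k)\pi(\lambda_j)$. The vectors $\pi(\lambda_1),\ldots,\pi(\lambda_k)$ are independent over $\RR$, so some $\ell_j(\lambda_k)$ is not real. For a suitable sign, $\chi=\e^{\pm2\pi i\ell_j}$ is then a character of $\hat G/\Lambda_0$ with $|\chi(\lambda_k)|<1$. The representation
\begin{equation*}
\tau=\chi^N\otimes(\sigma_0\oplus1\oplus\chi)
\end{equation*}
of $\hat G/\Lambda_0$ is faithful, and for large $N$ the eigenvalues of $\tau(\lambda_k)$ have modulus less than $1$. As $\lambda_k$ is central, $\hat G/\Lambda_0$ acts on the linear Hopf manifold defined by $\tau(\lambda_k)$, and the kernel of this action is generated by $\lambda_k$. So $G$ acts effectively, which proves (b).
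\end{proof}

\begin{example}\label{exGroups}
Let $H_3$ be the complex Heisenberg group, with identity element $e$, and let $z\neq e$ be central. The commutator subgroup of $H_3/\langle z\rangle$ is $\CC^*$. So this group acts effectively on no compact LCK or pluriclosed manifold, although its maximal compact subgroup is only a circle.

Next, let $G$ be the quotient of $H_3\times\CC$ by the subgroup generated by $(e,1)$ and $(z,i)$. Its commutator subgroup is closed and isomorphic to $\CC$, and $G/[G,G]=\CC/\ZZ[i]$. By Theorem~\ref{thLCK}, $G$ acts effectively on a Hopf manifold, while $G\times G$ acts effectively on no compact strict LCK manifold. Yet the Lie algebra $\Lt$ of the maximal compact subgroup of $G\times G$ satisfies $\Lt\cap i\Lt=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{be} F.~A. Belgun, \textit{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

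\bibitem{borel} A. Borel, \textit{Groupes lin\'eaires alg\'ebriques}, Ann. of Math. \textbf{64} (1956), 20--82.

\bibitem{bott} R. Bott, \textit{Vector fields and characteristic numbers}, Michigan Math. J. \textbf{14} (1967), 231--244.

\bibitem{fkv} A. Fino, H. Kasuya, L. Vezzoni, \textit{SKT and tamed symplectic structures on solvmanifolds}, Tohoku Math. J. \textbf{67} (2015), 19--37.

\bibitem{fu} A. Fujiki, \textit{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem{ga} P. Gauduchon, \textit{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris \textbf{285} (1977), 387--390.

\bibitem{ho} G. Hochschild, \textit{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{in} M. Inoue, \textit{On surfaces of class $VII_0$}, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{is} N. Istrati, \textit{Existence criteria for special locally conformally K\"ahler metrics}, Ann. Mat. Pura Appl. \textbf{198} (2019), 335--353.

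\bibitem{iv} S. Ivashkovich, \textit{Extension properties of meromorphic mappings with values in non-K\"ahler complex manifolds}, Ann. of Math. \textbf{160} (2004), 795--837.

\bibitem{ko} Y. Kamishima, L. Ornea, \textit{Geometric flow on compact locally conformally K\"ahler manifolds}, Tohoku Math. J. \textbf{57} (2005), 201--221.

\bibitem{li} D. Lieberman, \textit{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem{mmp} F. Madani, A. Moroianu, M. Pilca, \textit{On toric locally conformally K\"ahler manifolds}, Ann. Global Anal. Geom. \textbf{51} (2017), 401--417.

\bibitem{ov10} L. Ornea, M. Verbitsky, \textit{Locally conformal K\"ahler manifolds with potential}, Math. Ann. \textbf{348} (2010), 25--33.

\bibitem{ov12} L. Ornea, M. Verbitsky, \textit{Automorphisms of locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2012), 894--903.

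\bibitem{ovbook} L. Ornea, M. Verbitsky, \textit{Principles of locally conformally K\"ahler geometry}, Progr. Math. \textbf{354}, Birkh\"auser, 2024.

\bibitem{s73} A.~J. Sommese, \textit{Borel's fixed point theorem for Kaehler manifolds and an application}, Proc. Amer. Math. Soc. \textbf{41} (1973), 51--54.

\bibitem{s74} A.~J. Sommese, \textit{Holomorphic vector-fields on compact Kaehler manifolds}, Math. Ann. \textbf{210} (1974), 75--82.

\bibitem{tr} F. Tricerri, \textit{Some examples of locally conformal K\"ahler manifolds}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{40} (1982), 81--92.

\end{thebibliography}

\end{document}
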